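\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\meta}[2]{\langle #1 , #2 \rangle}
\newcommand{\Lp}{\Delta_{\phi}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{.6cm}

{\Large\bf The Halfspace Theorem for Self-Shrinkers\\[2mm]
by one Integration by Parts}\vspace{.4cm}

\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the following theorem of Pigola--Rimoldi and
Cavalcante--Espinar:
\begin{quote}
{\it A properly immersed self-shrinker that lies on one side of a hyperplane
through the origin is that hyperplane.}
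\end{quote}
The proof is one integration by parts against the compactly supported function
$(R^2-|x|^2)_+^3$. It uses no maximum principle, volume estimate, parabolicity
or limit under the integral sign. The same computation treats self-shrinkers
inside a cylinder and $\lambda$-hypersurfaces.
\end{abstract}

\section{Introduction}

The model for the results in this note is a theorem of Hoffman and Meeks.

\begin{quote}
{\bf Theorem \cite{HM}:} {\it Planes are the only connected, properly immersed
minimal surfaces of $\R^3$ that fit in a halfspace.}
\end{quote}

It fails for minimal hypersurfaces of higher dimension, where the catenoid lies
in a slab. Its analogue for self-shrinkers holds in every dimension, and our
purpose is to deduce this analogue directly from the divergence theorem.

\subsection{Self-shrinkers in $\R^{n+1}$}

Throughout, $\Sigma$ is a nonempty smooth $n$-manifold without boundary and
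$x:\Sigma\to\R^{n+1}$ is an immersion. It is \emph{proper} if compact sets have
compact preimages. We write $\Sigma=S$ when $x(\Sigma)=S$. Let $\nabla$ and
$\Delta$ be the gradient and Laplacian of the induced metric, $N$ a local unit
normal, and $H$ the mean curvature, with the sign given by $\Delta x=HN$. We call
$\Sigma$ a {\bf self-shrinker} if
\begin{equation}\label{Eq:Shrinker}
H=-\tfrac12\meta{x}{N}.
\end{equation}
Equivalently, $\sqrt{-t}\,\Sigma$, $t<0$, moves by mean curvature. The main
theorem is \cite[Theorem 1.1]{CE}, first proved in \cite[Theorem 3]{PR}.

\begin{theorem}\label{Th:HalfSpace}
Let $\Sigma$ be a properly immersed self-shrinker in $\R^{n+1}$ and $P$ a
hyperplane through the origin. If $\Sigma$ lies in a closed halfspace bounded by
$P$, then $\Sigma=P$.
\end{theorem}

Our argument also gives its companion for cylinders, \cite[Theorem 1.2]{CE}.

\begin{theorem}\label{Th:Cylinder}
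Let $1\le k\le n$ and $\rho\le\sqrt{2k}$. If a properly immersed self-shrinker
$\Sigma$ lies in $\overline{B^{k+1}(\rho)}\times\R^{n-k}$, then $\rho=\sqrt{2k}$
and $\Sigma=\Sp^k(\sqrt{2k})\times\R^{n-k}$.
\end{theorem}

\begin{remark}
Several proofs of Theorem \ref{Th:HalfSpace} are known. Cavalcante and Espinar
\cite{CE} use the half-catenoids of Kleene and M{\o}ller \cite{KM} as barriers.
Pigola and Rimoldi \cite{PR} use the weighted parabolicity of $\Sigma$; see also
\cite{HPR,IPR}. For embedded self-shrinkers, local versions follow from the
Frankel theorems of Colding--Minicozzi \cite{CM23} and Naff--Zhu \cite{NZ}.

The shortest proof we know of, and the closest to ours, is that of Vieira and
Zhou \cite{VZ}; see also \cite{Hieu}. It shows that the height over $P$ has
Gaussian mean zero. This is an integration by parts over all of $\Sigma$, which
is justified by an exhaustion and by the theorem of Ding--Xin \cite{DX} and
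Cheng--Zhou \cite{CZ} that proper self-shrinkers have polynomial volume growth.
We replace the constant test function by one with compact support whose error
term has the favourable sign. Nothing then has to be estimated, and both the
volume theorem and the exhaustion drop out.
\end{remark}

\subsection{Self-shrinkers as weighted minimal hypersurfaces}

Put $\phi=-|x|^2/4$ and $dm=e^{\phi}dv$, where $dv$ is the Riemannian measure of
$\Sigma$. Equation \eqref{Eq:Shrinker} says that the weighted mean curvature
$H_\phi=H+\frac12\meta{x}{N}$ vanishes. The Laplacian associated with $dm$ is
$$
\Lp u=e^{-\phi}\,{\rm div}(e^{\phi}\nabla u)=\Delta u-\tfrac12\meta{x}{\nabla u}.
$$
If $u,\eta\in C^2(\Sigma)$ and $\eta$ has compact support, the divergence
theorem for the field $e^\phi(\eta\nabla u-u\nabla\eta)$ gives
\begin{equation}\label{Eq:Green}
\int_\Sigma \eta\,\Lp u\,dm=\int_\Sigma u\,\Lp\eta\,dm .
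\end{equation}
This is the only analytic tool that we use.

An oriented hypersurface with $H_\phi$ equal to a constant $\lambda$ is called a
\emph{$\lambda$-hypersurface} \cite{CW}. The next two statements are the
counterparts of \cite[Theorems 1.3 and 1.4]{CE}. They are also known, with
another normalization, from \cite{Hieu}. Remark \ref{Rem:Constants} explains why
the constants differ from those of \cite{CE}.

\begin{theorem}\label{Th:HalfSpaceLambda}
If a properly immersed $\lambda$-hypersurface $\Sigma$ lies in
$\{x_{n+1}\ge2|\lambda|\}$, then $\Sigma=\{x_{n+1}=2|\lambda|\}$.
\end{theorem}

\begin{theorem}\label{Th:CylinderLambda}
Let $1\le k\le n$ and $\rho\le r_k:=\sqrt{\lambda^2+2k}-|\lambda|$. If a properly
immersed $\lambda$-hypersurface $\Sigma$ lies in
$\overline{B^{k+1}(\rho)}\times\R^{n-k}$, then $\rho=r_k$ and
$\Sigma=\Sp^k(r_k)\times\R^{n-k}$.
\end{theorem}

\section{Some functions on a self-shrinker}

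We compute $\Lp$ of the functions that define hyperplanes, spheres and
cylinders. The formulas are standard (see \cite{CM12,VZ}), and only the first two
are needed for Theorem \ref{Th:HalfSpace}. Let $\Sigma$ be a self-shrinker and
write $N_i=\meta{N}{e_i}$. The gradient $\nabla x_i$ is the tangential part
$e_i^\top$ of $e_i$, so $|\nabla x_i|^2=1-N_i^2$.

\subsection{Hyperplanes}

By \eqref{Eq:Shrinker}, $\Lp x=HN-\frac12x^\top=-\frac12x$. That is,
\begin{equation}\label{Eq:Height}
\Lp x_i=-\tfrac12x_i,\qquad i=1,\dots,n+1 .
\end{equation}

\subsection{Spheres}

By \eqref{Eq:Height}, $\Lp x_i^2=2(1-N_i^2)-x_i^2$. Summing over $i$,
\begin{equation}\label{Eq:Sphere}
\Lp|x|^2=2n-|x|^2 .
\end{equation}

\subsection{Cylinders}

Let $y=(x_1,\dots,x_{k+1})$. Summing over $i\le k+1$ only,
\begin{equation}\label{Eq:Cyl}
\Lp|y|^2\ge 2k-|y|^2 .
\end{equation}

\section{Proof of Theorem \ref{Th:HalfSpace}}

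\begin{lemma}\label{Lem:Main}
Let $\Sigma$ be a properly immersed self-shrinker. If $u\in C^2(\Sigma)$
satisfies $u\ge0$ and $\Lp u+\frac12u\le0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Fix $R>\sqrt{12n}$ and let $w=\max\{R^2-|x|^2,0\}$. The function $w^3$ is $C^2$,
and it has compact support because $\Sigma$ is proper. By the chain rule and
\eqref{Eq:Sphere},
\begin{align*}
\Lp w^3+\tfrac12w^3
&=6w\,\big|\nabla|x|^2\big|^2+w^2\Big(3(|x|^2-2n)+\tfrac12(R^2-|x|^2)\Big)\\
&\ge\tfrac12(R^2-12n)\,w^2 .
\end{align*}
Hence, by \eqref{Eq:Green},
\begin{align*}
0\ge\int_\Sigma w^3\big(\Lp u+\tfrac12u\big)\,dm
&=\int_\Sigma u\,\big(\Lp w^3+\tfrac12w^3\big)\,dm\\
&\ge\tfrac12(R^2-12n)\int_\Sigma u\,w^2\,dm .
\end{align*}
So $u$ vanishes wherever $|x|<R$, and this holds for every $R>\sqrt{12n}$.
\end{proof}

To prove the theorem, rotate so that $P=\{x_{n+1}=0\}$ and $x_{n+1}\ge0$ on
$\Sigma$. By \eqref{Eq:Height} the lemma applies to $u=x_{n+1}$, so
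$x(\Sigma)\subset P$. The image is open in $P$ because $x$ is an immersion and
$\dim\Sigma=\dim P$, and it is closed because $x$ is proper. Since $P$ is
connected, $\Sigma=P$. \qed

\begin{remark}
Pairing a nonnegative supersolution with a compactly supported subsolution is a
classical device that goes back to Sturm's comparison theorem. The function
$w^3$ is a time slice of the cut-off $(R^2-|x|^2-2nt)_+^3$ used to localize mean
curvature flow; see \cite{Br,Ec}. A related test function is used by Naff and Zhu
\cite{NZ}, whose radius $2\sqrt n$ is the smallest $R$ for which
$(\Lp+\frac12)(R^2-|x|^2)=\frac12(R^2+|x|^2-4n)$ is always nonnegative. What we
add is the observation that this cut-off proves the theorem on its own.
\end{remark}

\begin{remark}
The proof sees only one ball, and \eqref{Eq:Height} and \eqref{Eq:Sphere} hold in
any codimension. It therefore shows more: if an $n$-dimensional self-shrinker is
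properly immersed in an open ball of $\R^m$ with centre $0$ and radius greater
than $\sqrt{12n}$, and lies on one side of a hyperplane through $0$, then it is
contained in that hyperplane.
\end{remark}

\section{Proof of Theorem \ref{Th:Cylinder}}

The function $u=2k-|y|^2$ is nonnegative by hypothesis, and \eqref{Eq:Cyl} gives
$\Lp u\le-u\le-\frac12u$. By Lemma \ref{Lem:Main}, $u\equiv0$. Thus
$\rho=\sqrt{2k}$ and $x(\Sigma)$ lies in the connected hypersurface
$\Sp^k(\sqrt{2k})\times\R^{n-k}$. As before, it is open and closed there, so the
two coincide. \qed

\section{Proof of Theorem \ref{Th:HalfSpaceLambda} and Theorem
\ref{Th:CylinderLambda}}

On a $\lambda$-hypersurface the computations of Section 2 give
\begin{gather}
\Lp x_i=\lambda N_i-\tfrac12x_i,\label{Eq:L1}\\
\Lp|x|^2=2n+2\lambda\meta{x}{N}-|x|^2\le2(n+\lambda^2)-\tfrac12|x|^2,\label{Eq:L2}\\
\Lp|y|^2\ge2k-2|\lambda|\,|y|-|y|^2.\label{Eq:L3}
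\end{gather}

\begin{lemma}\label{Lem:Lambda}
Lemma \ref{Lem:Main} holds for properly immersed $\lambda$-hypersurfaces.
\end{lemma}

\begin{proof}
With $w$ as before, \eqref{Eq:L2} gives
\begin{align*}
\Lp w^3+\tfrac12w^3
&\ge w^2\Big(\tfrac32|x|^2-6(n+\lambda^2)+\tfrac12(R^2-|x|^2)\Big)\\
&\ge\tfrac12\big(R^2-12(n+\lambda^2)\big)\,w^2 .
\end{align*}
The same integration by parts shows that $u=0$ on $\{|x|<R\}$ whenever
$R^2>12(n+\lambda^2)$.
\end{proof}

For Theorem \ref{Th:HalfSpaceLambda}, take $u=x_{n+1}-2|\lambda|\ge0$. By
\eqref{Eq:L1},
$$
\Lp u+\tfrac12u=\lambda N_{n+1}-|\lambda|\le0 .
$$
For Theorem \ref{Th:CylinderLambda}, take $u=r_k^2-|y|^2\ge0$. Since
$|y|\le r_k$ and $2k-2|\lambda|r_k=r_k^2$, inequality \eqref{Eq:L3} gives
$\Lp u\le-u\le-\frac12u$. In both cases $u\equiv0$ by Lemma \ref{Lem:Lambda}.
So $x(\Sigma)$ is an open and closed subset of the stated hyperplane or cylinder,
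and hence equals it. \qed

\begin{remark}\label{Rem:Constants}
Reversing $N$ changes the sign of $\lambda$. Thus, when suitably oriented, both
$\{x_{n+1}=2|\lambda|\}$ and $\Sp^k(r_k)\times\R^{n-k}$ are
$\lambda$-hypersurfaces, and they lie in every larger halfspace or solid cylinder
of the kind considered. The constants $2|\lambda|$ and $r_k$ are therefore
optimal. In particular, with the normalization $H+\frac12\meta{x}{N}=\lambda$,
the level $\lambda$ in the 2014 preprint of \cite{CE} has to be replaced by
$2|\lambda|$. The cylinder theorem stated there is Theorem
\ref{Th:CylinderLambda} when $\lambda\le0$. When $\lambda>0$ it allows radii
larger than $r_k$, and so cannot hold without a hypothesis on the orientation.
\end{remark}

\end{document}
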